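\documentclass{amsart}
\usepackage{amssymb}
\usepackage{shuffle}

\title[Depth of entire multiple zeta functions at integer points]
{Depth of entire multiple zeta functions at integer points:\\ the Kaneko--Zagier depth shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\Li}{{\rm Li}}
\newcommand{\deszeta}{\zeta^{\rm des}}
\newcommand{\veck}{{\bf k}}
\newcommand{\vecl}{{\bf l}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
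\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\GRT}{{\rm GRT}_1}
\newcommand{\ad}{{\rm ad}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
We determine, modulo $\pi i$ and in every depth, the space spanned by the values of Komori's entire multiple zeta function at integer points.
Namely, we prove that the symmetric multiple zeta values of depth at most $d+1$ span, modulo $\pi^2$, exactly the multiple zeta values of depth at most $d$, as predicted by Kaneko and Zagier.
The result also holds motivically, and it yields a product theorem and a parity theorem for finite multiple zeta values.
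The proof builds a pure braid out of the depth-graded multiple zeta values and lets it act on the Gaudin Hamiltonians.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
Our starting point is the {\it multiple zeta function} (MZF for short)
\[
 \zeta(s_1,\dots,s_r)=\sum_{0<n_1<\cdots<n_r}\frac{1}{n_1^{s_1}\cdots n_r^{s_r}}
\]
of depth $r$. Its convergent values at positive integers are the {\it multiple zeta values} (MZVs for short), and we write $\cZ$ for their $\Q$-span.
Many integer points lie on the singularities of the MZF, and there are two well-known ways of combining MZFs into an entire function.
\begin{enumerate}
\item[(i)] The {\it desingularized MZF} $\deszeta_r$ of Furusho, Komori, Matsumoto and Tsumura (\cite{FKMT}).
Komiyama and Shinohara (\cite{KS}) proved that its values at integer points obey a shuffle product formula.
\item[(ii)] The {\it unified MZF} of Komori (\cite{Ko}),
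\[
 \zeta_{\cU}(s_1,\dots,s_r):=\sum_{a=0}^r e^{\pi i(s_{a+1}+\cdots+s_r)}\zeta(s_1,\dots,s_a)\zeta(s_r,\dots,s_{a+1}).
\]
\end{enumerate}
Once the singularities are removed, one wants to know which numbers occur as special values in a given depth.
For (i), it follows quickly from \cite{KS} that only MZVs of depth at most $r$ occur (Proposition \ref{prop:des}).
For (ii), the question is a part of the Kaneko--Zagier conjecture, and the purpose of this paper is to answer it.

Let $\veck=(k_1,\dots,k_r)\in\N^r$ be an index of weight $|\veck|:=k_1+\cdots+k_r$.
Modulo $\pi i$, the value $\zeta_\cU(\veck)$ is the {\it symmetric MZV}
\begin{equation}\label{eqn:smzv}
 \zeta_\cS(\veck):=\sum_{a=0}^r(-1)^{k_{a+1}+\cdots+k_r}\zeta^\shuffle(k_1,\dots,k_a)\zeta^\shuffle(k_r,\dots,k_{a+1}),
\end{equation}
where $\zeta^\shuffle$ is the shuffle regularization with $\zeta^\shuffle(1)=0$.
Kaneko and Zagier (\cite{KZ}) conjecture that the algebra of the {\it finite MZVs}
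\[
 \zeta_\cA(\veck):=\Bigl(\sum_{0<n_1<\cdots<n_r<p}n_1^{-k_1}\cdots n_r^{-k_r}\bmod p\Bigr)_p\in\cA:=\prod_p\mathbb F_p\Big/\bigoplus_p\mathbb F_p
\]
is isomorphic to $\cZ/\pi^2\cZ$ by $\zeta_\cA(\veck)\mapsto\zeta_\cS(\veck)$.
Their Main Conjecture also predicts that the depth drops by one under this isomorphism.
Write $\cZ_w^d$ (resp.\ $\cS_w^d$) for the $\Q$-span of the MZVs (resp.\ of the real numbers \eqref{eqn:smzv}) of weight $w$ and depth at most $d$.
The prediction then says that $\cS_w^{d+1}$ and $\cZ_w^d$ agree modulo $\pi^2$.

Yasuda (\cite{Ya}) proved that the symmetric MZVs of all depths together span $\cZ$.
Kina (\cite{Ki}) recently gave another proof, and studied the double MZVs and the triple symmetric MZVs in detail.
Both proofs work modulo products and then use the harmonic product.
This cannot give the predicted depth: the harmonic product of two values of depths $d_1+1$ and $d_2+1$ has depth $d_1+d_2+2$, whereas $d_1+d_2+1$ is required.
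Seki (\cite{Se}) deduces the isomorphism from linear independence conjectures, but leaves the statement on depth aside.
Our main theorem establishes the depth shift in every weight and depth, as an equality of subspaces of $\R$.

\bigskip
\noindent
\textbf{Theorem \ref{thm:real}.}
\textit{For all $w,d\ge0$, we have}
\[
 \sum_{a\ge0}\pi^{2a}\cS_{w-2a}^{d+1}=\sum_{a\ge0}\pi^{2a}\cZ_{w-2a}^{d}.
\]
\medskip

We deduce it from the corresponding statement for an arbitrary element of Drinfeld's group $\GRT$ (Theorem \ref{thm:grt}).
That statement also covers motivic and $p$-adic MZVs, and it has the following unconditional consequence.

\bigskip
\noindent
\textbf{Corollary \ref{cor:finite}.}
\textit{A product of two finite MZVs of depths $r,s\ge1$ is a $\Q$-linear combination of finite MZVs of depth at most $r+s-1$.
A finite MZV of depth $r\ge2$ and weight congruent to $r$ modulo $2$ is a $\Q$-linear combination of finite MZVs of lower depth.}
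\bigskip

We do not prove the Kaneko--Zagier isomorphism itself.
Our theorem shows that the statement on depth holds as soon as the isomorphism does.

Two results are essential to the proof.
Both concern the Lie algebra $\ft_X$ of infinitesimal pure braids on a finite set $X$ of strands.
The first (Theorem \ref{thm:exchange}) says that, modulo lower depth, the generating series of MZVs fit together into one element $g_X\in\exp\ft_X$, in which the variables of the generating series are the positions of the strands.
The symmetric MZVs are then the coefficients of $g_XH_j$, where the $H_j$ are lifts of the Gaudin Hamiltonians.
We put the strands at the equally spaced points $0,1,\dots,n$, so that $\log g_X$ lies, up to the center, in a Lie algebra $\fg_n$ of translation-invariant braids.
The second result shows that $g_X$ can be recovered {\it linearly} from the $g_XH_j$, which takes care of all products at once.

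\bigskip
\noindent
\textbf{Theorem \ref{thm:gaudin}.}
\textit{If $u\in U\fg_n$ satisfies $uH_j=0$ for $j=0,\dots,n$, then $u=0$.}
\bigskip

The paper is arranged in the following way.
In \S\ref{sec:1}, we review the two entire functions and the group $\GRT$, and we compute the leading term of a symmetric MZV.
In \S\ref{sec:2}, we construct $g_X$ from the pentagon equation.
In \S\ref{sec:3}, which does not involve zeta values, we prove Theorem \ref{thm:gaudin}.
In \S\ref{sec:4}, we prove the main theorem and its corollaries.

\section{Entire MZFs and symmetric MZVs}\label{sec:1}
In \S\ref{subsec:entire}, we collect what we need about the two entire functions.
In \S\ref{subsec:grt}, we attach zeta values to an element of $\GRT$.
In \S\ref{subsec:leading}, we show that a symmetric MZV of depth $r$ is a combination of MZVs of depth less than $r$, and we determine its leading term.

\subsection{Values at integer points}\label{subsec:entire}
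For $\vecl\in\Z^r$, put $\Li_\vecl(t):=\sum_{0<n_1<\cdots<n_r}t^{n_r}n_1^{-l_1}\cdots n_r^{-l_r}$.
By \cite[Proposition 4.2 and Theorem 4.5]{KS}, the value $\deszeta_r(\veck)$ at any $\veck\in\Z^r$ is the limit as $t\to1-0$ of a finite $\Q[\log t]$-linear combination of the $\Li_\vecl(t)$ with $\vecl\in\Z^r$.

\begin{prop}\label{prop:des}
For $\veck\in\Z^r$, we have $\deszeta_r(\veck)\in\cZ^r:=\sum_w\cZ_w^r$.
\end{prop}
\begin{proof}
It suffices to show that, for $\vecl\in\Z^r$, the function $L_\vecl(x):=\Li_\vecl(e^{-x})$ has an expansion at $x=+0$ in the functions $x^a(\log x)^b$ with coefficients in $\cZ^r$.
We use induction on $r$, starting from $L_\emptyset=1$.
A non-positive entry other than the last can be summed out by Faulhaber's formula, which lowers the depth.
So let $\vecl=(\vecl',m)$ with $\vecl'\in\N^{r-1}$. We have
\[
 L_{(\vecl',0)}=\frac{L_{\vecl'}}{e^x-1},\qquad \frac{d}{dx}L_{(\vecl',m)}=-L_{(\vecl',m-1)}.
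\]
Thus the only new coefficients are the constants of integration for $m\ge1$, and these are the values $\zeta^\shuffle(\vecl',m)\in\cZ^r$.
\end{proof}

For the unified MZF, we identify $\cZ[\pi i]/\pi i\cZ[\pi i]$ with $\cZ/\pi^2\cZ$.

\begin{prop}[{\cite{Ko}, \cite[\S1]{OY}}]\label{prop:unified}
The function $\zeta_\cU$ is entire, and $\zeta_\cU(\veck)\in\cZ[\pi i]$ for $\veck\in\Z^r$.
Modulo $\pi i$, this value equals $\zeta_\cS(\veck)$ if $\veck\in\N^r$, and in general it is a $\Q$-linear combination of symmetric MZVs of depth at most $r$.
\end{prop}

\subsection{The group $\GRT$}\label{subsec:grt}
For a finite set $X$, let $\ft_X$ be the graded Lie algebra over $\Q$ with generators $t_{ij}=t_{ji}$ ($i\ne j\in X$) of degree $1$ and relations
\[
 [t_{ij},t_{lm}]=0,\qquad [t_{ij},t_{il}+t_{jl}]=0\qquad(i,j,l,m\text{ distinct}).
\]
We use the following standard facts (cf.\ \cite[\S5]{Dr}).
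The sum $c$ of all the generators is central.
Let $\eps_i:\ft_X\to\ft_{X\setminus i}$ be the map which kills every $t_{il}$.
Its kernel $F_i$ is the free Lie algebra on the $t_{il}$, and $\ft_X=F_i\rtimes\ft_{X\setminus i}$.

Let $R$ be a commutative $\Q$-algebra.
An element $\Phi$ of the group $\GRT(R)$ of \cite[\S5]{Dr} is a group-like series in $R\langle\!\langle A,B\rangle\!\rangle$ without linear terms.
Among its defining equations are
\begin{equation}\label{eqn:special}
 K\cdot(A+\Phi^{-1}B\Phi)=(A+B)\cdot K,\qquad K:=\Phi(A,-A-B),
\end{equation}
and the pentagon equation
\begin{equation}\label{eqn:pentagon}
\begin{split}
 &\Phi(t_{01},t_{12}+t_{13})\Phi(t_{02}+t_{12},t_{23})\\
 &\qquad=\Phi(t_{12},t_{23})\Phi(t_{01}+t_{02},t_{13}+t_{23})\Phi(t_{01},t_{12}).
\end{split}
\end{equation}
We fix such an element $\Phi$ until the end of \S\ref{subsec:proof}, and we put $\Psi:=\Phi^{-1}$.

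\begin{defn}
For $\veck\in\N^r$ ($r\ge0$), let $\zeta_\Phi(\veck)$ be $(-1)^r$ times the coefficient of $A^{k_r-1}B\cdots A^{k_1-1}B$ in $\Phi$.
We define $\zeta_{\cS,\Phi}(\veck)$ by \eqref{eqn:smzv} with $\zeta_\Phi$ in place of $\zeta^\shuffle$.
Let $Z_w^d$ (resp.\ $S_w^d$) be the $\Q$-span of the $\zeta_\Phi(\veck)$ (resp.\ of the $\zeta_{\cS,\Phi}(\veck)$) of weight $w$ and depth at most $d$.
\end{defn}

By the shuffle relations, $Z_w^d$ contains the coefficients in $\Phi^{\pm1}$ of all words of length $w$ with at most $d$ letters $B$, and $Z_w^dZ_{w'}^{d'}\subset Z_{w+w'}^{d+d'}$.
So we have a bigraded commutative ring
\[
 \cR:=\bigoplus_{w,d}Z_w^d/Z_w^{d-1}.
\]
For $\veck\in\N^r$, let $\bar\zeta(\veck)$ be the class of $\zeta_\Phi(\veck)$ in $Z_{|\veck|}^r/Z_{|\veck|}^{r-1}$.
Likewise, $\bar\Psi\in\cR\langle\!\langle A,B\rangle\!\rangle$ is obtained from $\Psi$ by reducing the coefficient of each word with $r$ letters $B$ modulo depth $r-1$.
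Note that $\bar\Psi(A,0)=\bar\Psi(0,B)=1$.

By Furusho's theorem (\cite{Fu}), the $\zeta_\Phi(\veck)$ satisfy the regularized double shuffle relations.
In the harmonic product, the merged indices and the regularizing correction have lower depth (cf.\ \cite{IKZ}). Hence
\begin{equation}\label{eqn:harmonic}
 \bar\zeta(\veck)\bar\zeta(\vecl)=\sum_{\bf m}\bar\zeta({\bf m}),
\end{equation}
where $\bf m$ runs with multiplicity over the shuffles of the sequences $\veck$ and $\vecl$.

\subsection{The leading term of a symmetric MZV}\label{subsec:leading}
Let $z$ and $x_l$ ($l\in X$) be commuting variables, and let $Y_l$ ($l\in X$) be non-commuting variables. For a function $f$ on indices, put
\[
 \langle f\rangle(z):=\sum_{r\ge0}\ \sum_{\veck\in\N^r}\ \sum_{l_1,\dots,l_r\in X}f(\veck)\prod_{a=1}^r(z-x_{l_a})^{k_a-1}\,Y_{l_1}\cdots Y_{l_r}.
\]
We set $P:=\langle\zeta_\Phi\rangle$ and $Q:=\langle\veck\mapsto(-1)^{|\veck|}\zeta_\Phi(k_r,\dots,k_1)\rangle$. Then
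\[
 P(z)Q(z)=\langle\zeta_{\cS,\Phi}\rangle(z).
\]

We say that a series has {\it order} $e$ if the coefficient of every monomial of degree $r$ in the $Y_l$ and of degree $m$ in the commuting variables lies in $Z_{r+m}^{r-e}$.
Its {\it symbol} (in order $e$) is obtained by reducing these coefficients modulo $Z_{r+m}^{r-e-1}$.
Under products, orders add and symbols multiply.
We denote symbols in order $0$ by a bar; for instance $\bar P=\langle\bar\zeta\rangle$.

The next proposition is a version for $\GRT$ of the reduction of multitangent functions, due to \'Ecalle and Bouillot (\cite{Bo}), which Hirose (\cite{Hi}) applied to the parity theorem.

\begin{prop}\label{prop:leading}
The series $P(z)Q(z)-1$ has order $1$, and its symbol is
\begin{equation}\label{eqn:Sigma}
 \Sigma(z)=\sum_{l\in X}\frac{\Ad\bigl(\bar P(z)\bar P(x_l)^{-1}\bigr)Y_l-Y_l}{x_l-z}.
\end{equation}
In particular, $S_w^{d+1}\subset Z_w^d$.
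\end{prop}
\begin{proof}
For $F\in R\langle\!\langle A,B\rangle\!\rangle$, let $F^{(r)}(u_0,\dots,u_r)$ be the part of $F$ of degree $r$ in $B$, with $A^{a_0}B\cdots BA^{a_r}$ replaced by $u_0^{a_0}\cdots u_r^{a_r}$. Put
\[
 F[u,v]:=\sum_{r\ge0}\sum_{l_1,\dots,l_r}F^{(r+1)}(u,x_{l_1},\dots,x_{l_r},v)\,Y_{l_1}\cdots Y_{l_r}.
\]
Then we have
\[
 (FG)[u,v]=F^{(0)}(u)G[u,v]+F[u,v]G^{(0)}(v)+\sum_lF[u,x_l]Y_lG[x_l,v].
\]
The derivation $A\mapsto1$, $B\mapsto0$ kills $\Phi$, so $\Phi^{(r)}$ is invariant under a simultaneous translation of its variables. Moreover, $\Psi$ is the antipode of $\Phi$.
It follows that the coefficients of $Y_{l_1}\cdots Y_{l_r}$ in $P(z)$ and in $Q(z)$ are
\begin{equation}\label{eqn:coeff}
 \Psi^{(r)}(z,x_{l_1},\dots,x_{l_r})\quad\text{and}\quad\Phi^{(r)}(x_{l_1},\dots,x_{l_r},z),
\end{equation}
respectively. Thus $(\Psi B\Phi)[u,v]=P(u)Q(v)$.
Since $K^{(0)}=1$, the equation \eqref{eqn:special} gives
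\[
 (u-v)K[u,v]=E(u)Q(v)-1-\sum_lY_lK[x_l,v],
\]
where $E(u):=P(u)+\sum_lK[u,x_l]Y_lP(x_l)$.
Setting $u=v$, we get $E(v)Q(v)=1+\sum_lY_lK[x_l,v]$, and therefore
\[
 K[u,v]=\frac{E(u)-E(v)}{u-v}\,Q(v).
\]
With $\Delta_l:=(E(z)-E(x_l))/(z-x_l)$, we obtain
\[
 E(z)=Q(z)^{-1}+\sum_lY_l\Delta_l=P(z)+\sum_l\Delta_lQ(x_l)Y_lP(x_l).
\]
Taking a divided difference and inserting one letter $Y_l$ raises the order by $1$.
So the first equality shows, by induction on the degree in the $Y_l$, that $E$ has order $0$.
Both sums then have order $1$, and $\bar E=\bar P=\bar Q^{-1}$. Finally,
\[
 P(z)Q(z)-1=\sum_l\bigl(Y_l\Delta_l-\Delta_lQ(x_l)Y_lP(x_l)\bigr)Q(z),
\]
and substituting $\bar E=\bar P=\bar Q^{-1}$ in the symbol of the right-hand side yields \eqref{eqn:Sigma}.
For the last assertion, take $z=0$ and words with distinct letters.
\end{proof}

We also recover the well-known parity theorem (cf.\ \cite{IKZ}).

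\begin{lem}\label{lem:parity}
The series $\bar P(z)$ is group-like, the $Y_l$ being primitive.
We have $Z_w^d=Z_w^{d-1}$ if $w\not\equiv d\pmod 2$, and hence $\bar\Psi(-A,B)=\bar\Psi(A,B)$.
\end{lem}
\begin{proof}
The first claim is \eqref{eqn:harmonic}.
Let $\bar P^-$ be $\bar P$ with the signs of all commuting variables changed.
By definition, $\bar Q$ is the antipode of $\bar P^-$, that is, its inverse.
Since $\bar Q=\bar P^{-1}$, we get $\bar P^-=\bar P$, which is the second claim.
\end{proof}

\section{Construction of $g_X$}\label{sec:2}
In \S\ref{subsec:graded}, we reduce the pentagon equation modulo lower depth.
In \S\ref{subsec:exchange}, we evaluate the result in a certain representation and obtain an exchange relation for $\bar P$.
In \S\ref{subsec:g}, we define $g_X$ and express $\Sigma$ by it.

\subsection{The pentagon equation modulo lower depth}\label{subsec:graded}
Let $U^0$ be the graded $\Q$-algebra with generators $p_1,p_2,p_3$ and $\tau_{ij}=\tau_{ji}$ of degree $1$, subject to
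\begin{equation}\label{eqn:U0}
 [p_i,p_j]=[\tau_{ij},p_i+p_j]=[\tau_{ij},p_l]=[\tau_{ij},\tau_{il}+\tau_{jl}]=0\qquad(\{i,j,l\}=\{1,2,3\}).
\end{equation}

\begin{lem}\label{lem:graded}
In the degree completion of $\cR\otimes U^0$, we have
\[
 \bar\Psi(p_2,\tau_{23})\bar\Psi(p_1,\tau_{12}+\tau_{13})=\bar\Psi(p_1,\tau_{12})\bar\Psi(p_1+p_2,\tau_{13}+\tau_{23}).
\]
\end{lem}
\begin{proof}
Let $U:=U\ft_{\{0,1,2,3\}}$, and let $I$ be the two-sided ideal generated by $t_{12},t_{13},t_{23}$.
The classes of $t_{0i}$ in $U/I$ and of $t_{ij}$ in $I/I^2$ satisfy \eqref{eqn:U0}, so we have a surjection $U^0\to{\rm gr}_IU$.
By \eqref{eqn:U0}, the Lie algebra generated by $p_3,\tau_{13},\tau_{23}$ is normalized by all the generators, and the one generated by $p_2,\tau_{12}$ is normalized by $p_1$.
Hence $U^0$ is spanned by the products of a word in $p_3,\tau_{13},\tau_{23}$, a word in $p_2,\tau_{12}$, and a power of $p_1$.
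The corresponding products form a basis of $U$. Comparing dimensions, we get $U^0\simeq{\rm gr}_IU$.

The degree $w$ part of each factor in \eqref{eqn:pentagon} lies in $\sum_dZ_w^d\otimes I^d$.
Reduction modulo $\sum_dZ_w^{d-1}\otimes I^d$ is multiplicative and takes values in $\cR\otimes{\rm gr}_IU$.
It replaces the coefficients of $\Phi$ by their classes and deletes $t_{12}$ from the first argument of each factor.
In particular, $\Phi(t_{12},t_{23})$ becomes $1$. Taking inverses, we obtain the claim.
\end{proof}

\subsection{The exchange relation}\label{subsec:exchange}
For $i\notin X$, let $P_{i|X}$ be the series $\bar P(x_i)$ with $Y_l=t_{il}$ ($l\in X$).
It is a group-like element of the completion of $\cR[[x]]\otimes U\ft_{X\cup i}$.

\begin{thm}\label{thm:exchange}
For distinct $i,j\notin X$, we have
\[
 P_{j|X\cup i}\,P_{i|X}=P_{i|X\cup j}\,P_{j|X}.
\]
\end{thm}

If the sums defining MZVs were integrals, this would express the flatness of the KZ connection.
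That point of view was suggested by the discrete iterated integrals of \cite{HMSW}.
The operators in the proof are modelled on the dynamical equations of \cite{FMTV}.

\begin{proof}
Let $l,m$ run over $X\cup\{i,j\}$.
Put $t:=t_{ij}$. Put $a_l:=t_{il}$ and $b_l:=t_{jl}$ for $l\in X$, and $a_l:=b_l:=0$ for $l\in\{i,j\}$. Then
\begin{equation}\label{eqn:ab}
 [a_l,b_m]=0\quad(l\ne m),\qquad[a_l,b_l+t]=[a_l+t,b_l]=0.
\end{equation}
Consider the space of the tuples $G=(G_{lm},G_l,G'_l)_{l,m}$ with entries in $\Q[x]\otimes U\ft_{X\cup\{i,j\}}$ such that $G_l+G'_l=G_{ll}$. For such a tuple, put
\[
 \alpha_m:=\sum_la_lG_{lm}+tG'_m,\quad
 \beta_l:=\sum_mb_mG_{lm}+tG_l,\quad
 \gamma:=\sum_l(a_lG_l-b_lG'_l).
\]
We define five operators on this space by
\begin{gather*}
 D_1G:=(x_lG_{lm},x_lG_l,x_lG'_l),\qquad D_2G:=(x_mG_{lm},x_lG_l,x_lG'_l),\\
 T_1G:=(\alpha_m,0,\alpha_l),\qquad T_2G:=(\beta_l,\beta_l,0),\qquad T_3G:=(0,\gamma,-\gamma).
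\end{gather*}
Interchanging $i$ and $j$, together with $G_{lm}\leftrightarrow G_{ml}$ and $G_l\leftrightarrow G_l'$, interchanges $(D_1,T_1)$ and $(D_2,T_2)$ and preserves $T_3$.

It is clear that $[T_1,D_2]=[T_2,D_1]=[T_3,D_1-D_2]=0$. We calculate
\[
 T_1(T_2+T_3)G=(\theta,0,\theta),\qquad(T_2+T_3)T_1G=(\theta',0,\theta'),
\]
where $\theta=\sum_la_l\beta_l-t\gamma$ and $\theta'=\sum_mb_m\alpha_m$.
By $G_{ll}=G_l+G'_l$ and \eqref{eqn:ab}, we have
\[
 \theta-\theta'=\sum_l\bigl([a_l,b_l+t]G_l+[a_l+t,b_l]G'_l\bigr)=0.
\]
So $T_1+T_2+T_3$ commutes with $T_1$, by symmetry with $T_2$, and hence with $T_3$.
Therefore
\[
 (p_1,p_2,p_3)\mapsto(D_1,-D_2,D_2-D_1),\qquad(\tau_{12},\tau_{13},\tau_{23})\mapsto(T_3,T_1,T_2)
\]
is a representation of $U^0$. Lemmas \ref{lem:graded} and \ref{lem:parity} give
\begin{equation}\label{eqn:rep}
 \bar\Psi(D_2,T_2)\bar\Psi(D_1,T_1+T_3)=\bar\Psi(D_1,T_3)\,\Omega,\qquad\Omega:=\bar\Psi(D_1-D_2,T_1+T_2).
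\end{equation}

We apply \eqref{eqn:rep} to ${\bf e}:=(1,1,0)$ and read off the entry $G_{ij}$.
We use the following restatement of \eqref{eqn:coeff}.
Suppose that $D$ multiplies the $l$-th entry of a column $(f_l)$ by $x_l$, and that $T$ replaces every entry by $\sum_mY_mf_m$.
Then $\bar\Psi(D,T)$ sends the constant column $(f)$ to $(\bar P(x_l)f)_l$.

On the tuples with $G_{lm}=G_l=f_l$ and $G'_l=0$, the pair $(D_1,T_1+T_3)$ acts in this way with $Y_l=a_l$.
So the entries $G_{im}$ and $G_i$ of $\bar\Psi(D_1,T_1+T_3){\bf e}$ are all equal to $P_{i|X}$.
On the column formed by these entries, $(D_2,T_2)$ again acts in this way, with the letters $b_m$ at the points $x_m$ and one more letter $t$ at the point $x_i$.
Thus the left-hand side of \eqref{eqn:rep} gives $P_{j|X\cup i}P_{i|X}$.
The operator $\bar\Psi(D_1,T_3)$ does not change the entries $G_{lm}$. Hence
\[
 P_{j|X\cup i}\,P_{i|X}=(\Omega{\bf e})_{ij}.
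\]
By symmetry and Lemma \ref{lem:parity}, we also have $P_{i|X\cup j}P_{j|X}=(\Omega{\bf e}')_{ij}$ with ${\bf e}':=(1,0,1)$.
Now ${\bf e}-{\bf e}'=(0,1,-1)$.
A tuple $(0,f,-f)$, with $f$ independent of $l$, is killed by $D_1-D_2$ and is sent to $(0,tf,-tf)$ by $T_1+T_2$.
So $(\Omega({\bf e}-{\bf e}'))_{ij}=0$, and the theorem follows.
\end{proof}

\subsection{Definition of $g_X$}\label{subsec:g}
By Theorem \ref{thm:exchange}, the following definition does not depend on the order in which the elements of $X$ are added.

\begin{defn}\label{def:g}
We put $g_\emptyset:=1$ and $g_{X\cup i}:=P_{i|X}\,g_X$ for $i\notin X$.
\end{defn}

The element $g_X$ is group-like, it depends only on the differences of the $x_l$, and $\eps_ig_X=g_{X\setminus i}$ for every $i\in X$.

We add a new strand $*$ and put $Y_l:=t_{*l}$ from now on.
These elements freely generate the ideal $\ff_X:=F_*$ of $\ft_{X\cup*}$.
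For $j\in X$, let $\iota_j:\ft_X\to\ft_{X\cup*}$ be the homomorphism which doubles the strand $j$. It sends $t_{jl}$ to $t_{jl}+Y_l$ and fixes the other generators.
Its image commutes with $Y_j$.

\begin{defn}
We define the graded $U\ft_X$-module
\[
 M_j=M_j(X):=\ff_X/[Y_j,\ff_X],
\]
on which $\ft_X$ acts through $\ad\circ\iota_j$. If $X\subset\Z$, we put
\[
 H_j=H_j(X):=\sum_{l\in X\setminus j}\frac{Y_l}{l-j}\in M_j(X).
\]
\end{defn}

Since $\iota_j(c)+Y_j$ is central in $\ft_{X\cup*}$, the element $c$ acts on $M_j$ as zero.

\begin{prop}\label{prop:gH}
Let $X\subset\Z$, and put $x_l=l\hbar$ with a variable $\hbar$. Then, in the completion of $\cR[[\hbar]]\otimes M_j$, we have
\[
 g_XH_j=H_j+\hbar\,\Sigma(j\hbar).
\]
\end{prop}
\begin{proof}
We compute $g_{X\cup*}$ at $x_*=x_l$ in two ways.
If $*$ is added last, we get $\bar P(x_l)g_X$.
If $l$ and $*$ are added first, then $P_{*|\{l\}}=1$, and in all later factors $t_{ml}$ and $t_{m*}$ occur only through their sum.
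Hence $\iota_l(g_X)=\bar P(x_l)g_X$ for all $l\in X$, and so
$\iota_j(g_X)=\bar P(x_j)\bar P(x_l)^{-1}\iota_l(g_X)$.
As $\iota_l(g_X)$ commutes with $Y_l$, we obtain
\[
 g_XY_l=\Ad\bigl(\bar P(x_j)\bar P(x_l)^{-1}\bigr)Y_l\quad\text{in }M_j.
\]
Now put $z=x_j$ in \eqref{eqn:Sigma}.
The term $l=j$ becomes $[Y_j,\bar P'(x_j)\bar P(x_j)^{-1}]$, where the prime denotes $\partial/\partial z$.
It vanishes in $M_j$, because $\bar P'\bar P^{-1}$ is a Lie series by Lemma \ref{lem:parity}.
The other terms give the claim.
\end{proof}

\section{The action of braids on the Gaudin Hamiltonians}\label{sec:3}
In \S\ref{subsec:N}, we study the submodule of $M_j$ generated by the $Y_l$, and we embed these submodules for all $j$ in a single module.
This allows us to use the two classical linear relations among the Gaudin Hamiltonians.
In \S\ref{subsec:gaudin}, we prove Theorem \ref{thm:gaudin}.

\subsection{Definition of $N_j$ and its properties}\label{subsec:N}
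Put $U:=U\ft_X$. We denote by $N_j=N_j(X)$ the $U$-submodule of $M_j$ generated by the $Y_l$ with $l\ne j$.
Explicitly, $t_{lm}$ acts on $\ff_X$ by the derivation
\[
 Y_l\mapsto[Y_l,Y_m],\qquad Y_m\mapsto[Y_m,Y_l],\qquad Y_a\mapsto0\quad(a\ne l,m),
\]
to which $\ad(Y_l)$ is added if $m=j$.

Let $i\in X\setminus j$. We use three maps.
\begin{itemize}
\item The map $\eps_i:M_j(X)\to M_j(X\setminus i)$ sets $Y_i=0$. It satisfies $\eps_i(u\xi)=\eps_i(u)\eps_i(\xi)$.
\item The map $\pi_j:M_j\to F_j$ is induced by $Y_j\mapsto0$ and $Y_l\mapsto t_{jl}$. It comes from forgetting the strand $j$ and renaming $*$ as $j$, so it is $U$-linear for the adjoint action on $F_j$.
\item Put $\cW_i:=\Q\langle Y_l\mid l\in X\setminus i\rangle$. The part of $\xi\in\ff_X$ of degree $1$ in $Y_i$ equals $\ad(w)Y_i$ for a unique $w\in\cW_i$. The assignment $\xi\mapsto w$ induces a map $\lambda_i:M_j\to\cW_i/Y_j\cW_i$.
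\end{itemize}
Each $t_{il}$ maps $\ff_X$ into the ideal generated by $Y_i$. For $\xi$ in this ideal, the formulas for the action give
\begin{equation}\label{eqn:lambda}
 \lambda_i(t_{il}\xi)=-\lambda_i(\xi)Y_l.
\end{equation}

Let $V$ be the degree $1$ part of $\ft_X$, and let $V_j\subset V$ be the span of the $t_{jl}$.
Let $\cK\subset V\otimes V\subset U\otimes V$ be the kernel of the Lie bracket.
We have a surjection
\[
 q_j:U\otimes V_j\to N_j,\qquad u\otimes t_{jl}\mapsto uY_l.
\]

\begin{lem}\label{lem:Nj}
The following hold.
\begin{enumerate}
\item The kernel of $q_j$ is contained in $U\cK$.
\item If $\xi\in N_j$ satisfies $\eps_i\xi=0$ and $\lambda_i\xi=0$ for some $i\ne j$, then $\xi=0$.
\item The map $\pi_j$ is injective on $N_j$ in degrees at most $3$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\widetilde N(X)$ be the $U$-module with generators $y_l=1\otimes t_{jl}$ ($l\ne j$) and relations
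\[
 t_{ab}y_l=0,\qquad t_{jl}y_l=0,\qquad(t_{jm}+t_{lm})y_l=0,\qquad t_{lm}(y_l+y_m)=0,
\]
where $a,b,m\notin\{j,l\}$.
These relations belong to $\cK$ and are killed by $q_j$.
For (1), we show by induction on $\#X$ that $q_j:\widetilde N(X)\to N_j(X)$ is injective. The case $X=\{j\}$ is trivial.

Let $i\ne j$. The relations give $Vy_i\subset V_iy_i$. Since $F_i$ is an ideal, we get $Uy_i=(UF_i)y_i$.
So $Uy_i$ is spanned by the elements $t_{il_e}\cdots t_{il_1}y_i$ with $e\ge0$ and $l_1\ne j$.
By \eqref{eqn:lambda}, $\lambda_iq_j$ sends them to $(-1)^eY_{l_1}\cdots Y_{l_e}$. Hence
\begin{equation}\label{eqn:iso}
 \lambda_iq_j:Uy_i\xrightarrow{\ \sim\ }\cW_i/Y_j\cW_i.
\end{equation}
In $\widetilde N(X)/Uy_i$, we have $t_{il}y_l=-t_{il}y_i=0$ and $t_{ij}y_l=-t_{il}y_l=0$.
So $V_i$ kills all the generators, and the ideal $F_i$ acts as zero.
We thus obtain surjections
\[
 \widetilde N(X\setminus i)\longrightarrow\widetilde N(X)/Uy_i\xrightarrow{\ \eps_iq_j\ }N_j(X\setminus i),
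\]
whose composite is injective by induction.
Therefore the kernel of $\eps_iq_j$ on $\widetilde N(X)$ is $Uy_i$.
Together with \eqref{eqn:iso}, this proves (1) and (2).

Put $n:=\#X-1$. By \eqref{eqn:iso} and induction, the dimensions of $N_j$ in degrees $1$, $2$, $3$ are
\[
 n,\qquad\sum_{m=1}^n(m-1)=\frac{n^2-n}2,\qquad\sum_{m=1}^n(m-1)m=\frac{n^3-n}3.
\]
These are the dimensions of the free Lie algebra $F_j$ in the same degrees. Since $\pi_j(N_j)=F_j$, we obtain (3).
\end{proof}

\begin{defn}
We put $N=N(X):=(U\otimes V)/U\cK$. By Lemma \ref{lem:Nj} (1), there is a $U$-linear map
\[
 \kappa_j:N_j\to N,\qquad uY_l\mapsto u\otimes t_{jl}.
\]
\end{defn}

\begin{prop}\label{prop:inj}
The map $\kappa_j$ is injective.
\end{prop}
\begin{proof}
Let $U':=U\ft_{X\setminus j}$, and let $V'$ be its degree $1$ part.
Since $U=U'\otimes UF_j$, we have $U=U'\oplus UV_j$.
Here $UV_j$ is the kernel of $\eps_j:U\to U'$, and it is a free left $U$-module on the $t_{jl}$. Thus
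\[
 U\otimes V=(U'\otimes V')\oplus L,\qquad L:=(UV_j\otimes V')\oplus(U\otimes V_j).
\]
We define a $\Q$-linear map $\Lambda:U\otimes V\to N_j$ as zero on $U'\otimes V'$, as $q_j$ on $U\otimes V_j$, and by
\[
 \Lambda(ut_{jl}\otimes v):=-uvY_l\qquad(u\in U,\ v\in V').
\]
It suffices to show that $\Lambda(U\cK)=0$, for then $\Lambda$ induces a left inverse of $\kappa_j$.

On the submodule $L$, the map $\Lambda$ is $U$-linear, and $\pi_j\Lambda$ coincides with $\mu:u\otimes v\mapsto\ad(u)v$.
By Lemma \ref{lem:Nj} (3), $\Lambda$ therefore kills $Uy$ for every $y\in L\cap\ker\mu$ of degree at most $3$.
Write an element of $\cK$ as $y'+y''$ with $y'\in V'\otimes V'$ and $y''\in L$.
As $\mu(y')\in\ft_{X\setminus j}$ and $\mu(y'')\in F_j$, both vanish. So $\Lambda(Uy'')=0$.
Moreover,
\[
 Uy'=U'y'+\sum_lU\,t_{jl}y'.
\]
The first summand lies in $U'\otimes V'$, and each $t_{jl}y'$ is an element of $L\cap\ker\mu$ of degree $3$.
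Hence $\Lambda(Uy')=0$.
\end{proof}

\begin{lem}\label{lem:sumrule}
Let $X\subset\Z$, and let $v\in U$ have no constant term. For every $a\in\Q$, we have
\[
 \sum_{j\in X}(a-j)\,\kappa_j(vH_j)=0\quad\text{in }N.
\]
\end{lem}
\begin{proof}
We have $\kappa_j(vH_j)=v\otimes h_j$ with the Gaudin Hamiltonians $h_j:=\sum_{l\ne j}t_{jl}/(l-j)$.
They satisfy $\sum_jh_j=0$ and $\sum_jjh_j=-c$. Since $V\otimes c\subset\cK$, the claim follows.
\end{proof}

\subsection{On the injectivity of $u\mapsto(uH_j)_j$}\label{subsec:gaudin}
Put $X_n:=\{0,1,\dots,n\}$, and let $s$ denote the relabelling $l\mapsto l+1$.

\begin{defn}
For $n\ge1$, let $\fg_n$ be the set of all $\psi\in\ft_{X_n}$ such that $\eps_0\psi=s\eps_n\psi$ and the coefficient of $t_{01}$ in the degree $1$ part of $\psi$ is zero.
\end{defn}

This is a graded Lie subalgebra. We have $\fg_1=0$, and $\eps_n\fg_n\subset\fg_{n-1}$ for $n\ge2$.

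\begin{thm}\label{thm:gaudin}
If $u\in U\fg_n$ satisfies $uH_j=0$ in $M_j(X_n)$ for $j=0,\dots,n$, then $u=0$.
\end{thm}

We need two lemmas. Let $n\ge2$ and $\cW:=\Q\langle Y_1,\dots,Y_{n-1}\rangle$. For $0<j<n$, we put
\[
 \delta_j:=\lambda_0\eps_n-\lambda_n\eps_0:M_j(X_n)\to\cW/Y_j\cW.
\]
This map compares the roles of the two extreme strands. We write $\delta$ for the direct sum of the $\delta_j$.

\begin{lem}\label{lem:periodic}
Let $v\in U\fg_n$ be homogeneous, and suppose that $\delta_j(vH_j)=0$ for $0<j<n$.
Then $\eps_n(v)H_j(X_{n-1})=0$ for all $j\in X_{n-1}$.
\end{lem}
\begin{proof}
If $v$ has degree $0$, then $v=0$, because $\delta_jH_j=-\frac1j-\frac1{n-j}\ne0$.
Let $v$ have positive degree, and put $\eta_j:=\eps_n(v)H_j(X_{n-1})\in N_j(X_{n-1})$.
For $0<j<n$, we have
\[
 \eps_n(vH_j)=\eta_j,\qquad\eps_0(vH_j)=s\eta_{j-1}.
\]
Let $\rho$ be the cyclic permutation $l\mapsto l+1\bmod n$ of $X_{n-1}$.
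Then $\rho\eta_{j-1}\in N_j(X_{n-1})$ is $s\eta_{j-1}$ with the strand $n$ renamed $0$.
The elements $\eta_j$ and $\rho\eta_{j-1}$ have the same image under $\eps_0$, namely $\eps_0\eps_n(vH_j)$.
By assumption, they also have the same image under $\lambda_0$.
So Lemma \ref{lem:Nj} (2) gives
\[
 \eta_j=\rho\eta_{j-1}\qquad(0<j<n).
\]
Put $\nu_j:=\kappa_j(\eta_j)\in N(X_{n-1})$, so that $\nu_j=\rho\nu_{j-1}$.
Applying Lemma \ref{lem:sumrule} with $a=n$ and with $a=n-1$, we get
\[
 0=\sum_{j=0}^{n-1}(n-j)\nu_j=n\nu_0+\rho\sum_{j=0}^{n-1}(n-1-j)\nu_j=n\nu_0.
\]
By Proposition \ref{prop:inj}, we have $\eta_0=0$, and hence $\eta_j=0$ for all $j$.
\end{proof}

Put $y_l:=t_{ln}$ for $0\le l<n$. Let $\fn:=F_0\cap F_n$, which is the ideal generated by $y_0$ in the free Lie algebra $F_n$.

\begin{lem}\label{lem:separate}
Let $\xi_1,\dots,\xi_b\in\bigoplus_{0<j<n}M_j(X_n)$ be homogeneous elements such that the $\delta\xi_i$ are linearly independent.
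If $u_1,\dots,u_b\in U\fn$ have no constant term and $\sum_iu_i\xi_i=0$, then all $u_i$ are zero.
\end{lem}
\begin{proof}
The algebra $U\fn\subset\Q\langle y_0,\dots,y_{n-1}\rangle$ is spanned by the products
\[
 (\ad(w_1)y_0)\cdots(\ad(w_m)y_0),
\]
where the $w_a$ are words in $y_1,\dots,y_{n-1}$.
Such a product equals $w_1y_0\cdots w_my_0$ plus words in which the sum of the positions of the letters $y_0$ is smaller.
Consequently, every non-zero element of $U\fn$ without constant term contains a word ending in $y_0$.

Suppose that some $u_i$ is not zero.
Let $m\ge1$ be the least degree in $y_0$ which occurs in any $u_i$, and let $f_i\in U\fn$ be the part of $u_i$ of degree $m$ in $y_0$.
Write $f_i=\sum_lf_{il}y_l$ and $u_i=\sum_lu_{il}y_l$. By the above, $f_i\ne0$ implies $f_{i0}\ne0$.
Let $e$ be the least degree of an element $\xi_i$ with $f_i\ne0$.

Let $\sigma$ be the anti-homomorphism $y_l\mapsto-Y_l$.
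We apply $\lambda_n$ to each component of $\sum_iu_i\xi_i=0$. By \eqref{eqn:lambda}, we get
\begin{equation}\label{eqn:words}
 \sum_{i,l}\lambda_n(y_l\xi_i)\,\sigma(u_{il})=0.
\end{equation}
We regard the $j$-th component as a combination of words which do not begin with $Y_j$.
From \eqref{eqn:words}, we extract the words with exactly $m$ letters $Y_0$, the first of which is in position $e$.

Let $l\ne0$. All words of $\sigma(u_{il})$ contain at least $m$ letters $Y_0$.
So a word with exactly $m$ such letters takes all of them from $\sigma(f_{il})$.
They come after a word of $\lambda_n(y_l\xi_i)$, whose length is $\deg\xi_i\ge e$. Hence these terms do not contribute.

Let $l=0$. Since $j\ne0,n$, the element $y_0$ acts by $Y_0\mapsto[Y_0,Y_n]$ and $Y_n\mapsto-[Y_0,Y_n]$, and it kills the other letters. Therefore
\[
 \lambda_n(y_0\xi_i)=\delta(\xi_i)Y_0+(\text{words with at least two letters }Y_0),
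\]
where $\delta(\xi_i)$ has degree $\deg\xi_i-1$.
All words of $\sigma(u_{i0})$ contain at least $m-1$ letters $Y_0$.
So the extracted part of \eqref{eqn:words} is
\[
 \sum_{\deg\xi_i=e}\delta(\xi_i)\,Y_0\,\sigma(f_{i0})=0.
\]
By linear independence, $f_{i0}=0$ for all $i$ in this sum. This contradicts the choice of $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gaudin}]
We use induction on $n$. For $n=1$, we have $U\fg_1=\Q$ and $H_0\ne0$.
Let $n\ge2$. The kernel of $\eps_n$ on $\fg_n$ is contained in $\fn$.
By the Poincar\'e--Birkhoff--Witt theorem, we can write $u=\sum_iu_iv_i$ with $u_i\in U\fn$ and with homogeneous $v_i\in U\fg_n$ such that the $\eps_n(v_i)\in U\fg_{n-1}$ are linearly independent.

Applying $\eps_n$ to $uH_j=0$ for $j<n$, we get $\eps_n(u)=0$ by induction. So the $u_i$ have no constant term.
Put $\xi_i:=(v_iH_j)_{0<j<n}$.
By Lemma \ref{lem:periodic} and the induction hypothesis, a homogeneous linear relation among the $\delta\xi_i$ implies the same relation among the $\eps_n(v_i)$.
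Hence the $\delta\xi_i$ are linearly independent.
Since $\sum_iu_i\xi_i=0$, Lemma \ref{lem:separate} gives $u=0$.
\end{proof}

\section{Main results}\label{sec:4}
In \S\ref{subsec:proof}, we prove the depth shift for every element of $\GRT$.
In \S\ref{subsec:applications}, we deduce the statements on real numbers, on entire MZFs and on finite MZVs.

\subsection{The depth shift for $\GRT$}\label{subsec:proof}

\begin{thm}\label{thm:grt}
Let $R$ be a commutative $\Q$-algebra and let $\Phi\in\GRT(R)$. For all $w,d\ge0$, we have
\[
 S_w^{d+1}=Z_w^d.
\]
\end{thm}
\begin{proof}
By Proposition \ref{prop:leading}, we have $S_w^{d+1}\subset Z_w^d$.
Let $\cC\subset\cR$ be the direct sum of the images of $S_w^{d+1}$ in $Z_w^d/Z_w^{d-1}$.
It is a $\Q$-subspace which contains $1$ and all the coefficients of $\Sigma$.
By induction on $d$, it is enough to show that $\cC=\cR$.

Put $x_l=l\hbar$ and $\phi(x):=\sum_{k\ge2}\bar\zeta(k)x^{k-1}$.
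The coefficient of $t_{0l}$ in $g_{X_n}$ is $\phi(l\hbar)$.
Since $g_X$ depends only on the differences of the $x_l$, we have $\eps_0g_{X_n}=s\eps_ng_{X_n}$.
Hence
\[
 g'_n:=e^{-\phi(\hbar)c}\,g_{X_n}
\]
is a group-like element of the completion of $\cR[[\hbar]]\otimes U\fg_n$.
Let $\cB_n\subset\cR[[\hbar]]$ be the set of its coefficients $\ell(g'_n)$, where $\ell$ runs over the graded dual of $U\ft_{X_n}$.
Because $g'_n$ is group-like, $\cB_n$ is a $\Q$-algebra. Because $\eps_{n+1}g'_{n+1}=g'_n$, so is $\cB:=\bigcup_n\cB_n$.

By Theorem \ref{thm:gaudin}, the restriction of any such $\ell$ to $U\fg_n$ has the form $u\mapsto\sum_j\ell_j(uH_j)$, with $\ell_j$ in the graded dual of $M_j$.
Since $c$ acts on $M_j$ as zero, Proposition \ref{prop:gH} gives
\[
 \ell(g'_n)=\sum_j\ell_j\bigl(H_j+\hbar\,\Sigma(j\hbar)\bigr)\in\cC[[\hbar]].
\]
Thus the whole algebra $\cB$ is contained in $\cC[[\hbar]]$.

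It remains to restore the central factor.
We have $\phi(n\hbar)-\phi(\hbar)\in\cB$ for every $n\ge1$. So, for $f\in\cB$ and $e\ge0$,
\[
 \bigl(\phi(n\hbar)-\phi(\hbar)\bigr)^ef\in\cC[[\hbar]]\qquad(n\ge1).
\]
The coefficient of each power of $\hbar$ is a polynomial in $n$, so the same holds for $n=0$.
As $\phi(0)=0$, the algebra $\cB[\phi(\hbar)]$ is contained in $\cC[[\hbar]]$.

This algebra contains all the coefficients of $g_{X_n}$, and hence those of
\[
 P_{0|\{1,\dots,n\}}=g_{X_n}\cdot(\eps_0g_{X_n})^{-1}.
\]
Since $t_{01},\dots,t_{0n}$ generate a free algebra, we obtain
\[
 \sum_{\veck\in\N^r}\bar\zeta(\veck)\prod_{a=1}^r(-l_a\hbar)^{k_a-1}\in\cC[[\hbar]]
\]
for all positive integers $l_1,\dots,l_r$.
The coefficient of each power of $\hbar$ is a polynomial in $l_1,\dots,l_r$ with values in $\cC$.
Therefore every $\bar\zeta(\veck)$ lies in $\cC$, and $\cC=\cR$.
\end{proof}

\begin{rem}
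The generating series of motivic MZVs modulo $\zeta^{\mathfrak m}(2)$ is a point of $\GRT$.
So Theorem \ref{thm:grt} includes the depth shift for motivic MZVs.
In particular, the dimensions of the depth filtration on motivic symmetric MZVs are those of the depth filtration on motivic MZVs modulo $\zeta^{\mathfrak m}(2)$, shifted by one.
\end{rem}

\subsection{Special values of entire MZFs and finite MZVs}\label{subsec:applications}
We now return to real numbers.

\begin{thm}\label{thm:real}
For all $w,d\ge0$, we have
\[
 \sum_{a\ge0}\pi^{2a}\cS_{w-2a}^{d+1}=\sum_{a\ge0}\pi^{2a}\cZ_{w-2a}^{d}.
\]
In particular, $\cS_w^{d+1}$ and $\cZ_w^d$ have the same image in $\cZ/\pi^2\cZ$.
\end{thm}
\begin{proof}
Let $\Phi_{\rm KZ}$ be the KZ associator, in which $A^{k_r-1}B\cdots A^{k_1-1}B$ has the coefficient $(-1)^r\zeta^\shuffle(\veck)$.
By \cite[\S5]{Dr}, there is a rational associator $\varphi$ with only terms of even degree, and $\GRT$ acts transitively on the associators with a given parameter. Hence
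\[
 \Phi_{\rm KZ}=\Phi\cdot\varphi(2\pi iA,\ 2\pi i\,\Phi^{-1}B\Phi)
\]
for some $\Phi\in\GRT(\C)$. For this $\Phi$, put $\mathcal P_w^d:=\sum_a\pi^{2a}Z_{w-2a}^d$.
Every non-constant term of $\varphi$ contains a letter $B$.
So, for $\veck$ of weight $w$ and depth $r$, we have
\[
 \zeta^\shuffle(\veck)-\zeta_\Phi(\veck)\in\pi^2\mathcal P_{w-2}^{r-1},
 \quad\text{and hence}\quad
 \zeta_\cS(\veck)-\zeta_{\cS,\Phi}(\veck)\in\pi^2\mathcal P_{w-2}^{r-1}.
\]
Shuffle regularization preserves weight and depth.
Together with Theorem \ref{thm:grt}, this gives
\[
 \cZ_w^d+\pi^2\mathcal P_{w-2}^d=\mathcal P_w^d=\cS_w^{d+1}+\pi^2\mathcal P_{w-2}^d.
\]
By induction on $w$, both sides of the asserted equality are equal to $\mathcal P_w^d$.
\end{proof}

Combining this theorem with Propositions \ref{prop:unified} and \ref{prop:des}, we obtain the following.

\begin{cor}\label{cor:entire}
Let $d\ge1$.
\begin{enumerate}
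\item Modulo $\pi i$, the values $\zeta_\cU(\veck)$ with $\veck\in\Z^r$ and $0\le r\le d+1$ span exactly the image of $\cZ^d$.
\item Every value of $\deszeta_d$ at an integer point is a $\Q[\pi^2]$-linear combination of symmetric MZVs of depth at most $d+1$.
\end{enumerate}
\end{cor}

Let $\cZ_{\cA,w}^r$ be the $\Q$-span of the finite MZVs of weight $w$ and depth at most $r$.

\begin{cor}\label{cor:finite}
The following hold.
\begin{enumerate}
\item For $r,s\ge1$, we have $\cZ_{\cA,w}^r\cdot\cZ_{\cA,w'}^s\subset\cZ_{\cA,w+w'}^{r+s-1}$.
\item For $r\ge2$ and $w\equiv r\pmod2$, we have $\cZ_{\cA,w}^r=\cZ_{\cA,w}^{r-1}$.
\end{enumerate}
\end{cor}
\begin{proof}
Let $R$ be the coordinate ring of $\GRT$, and let $\Phi$ be the universal element.
Theorem \ref{thm:grt} gives
\[
 S_w^rS_{w'}^s=Z_w^{r-1}Z_{w'}^{s-1}\subset Z_{w+w'}^{r+s-2}=S_{w+w'}^{r+s-1}.
\]
For $w\equiv r\pmod 2$, it gives $S_w^r=Z_w^{r-1}=Z_w^{r-2}=S_w^{r-1}$ by Lemma \ref{lem:parity}.

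We transfer these relations by the following result of \"Unver, Jarossay, Chatzistamatiou and Akagi--Hirose--Yasuda (see \cite[\S2]{Se}).
Deligne's $p$-adic associator $\Phi_p$ lies in $\GRT(\Q_p)$, and for $p>|\veck|+1$, the number $\zeta_{\cS,\Phi_p}(\veck)$ is a $p$-adic integer whose reduction is the $p$-th component of $\zeta_\cA(\veck)$.
Hence every polynomial relation over $\Q$ among the universal $\zeta_{\cS,\Phi}(\veck)$ holds among the $\zeta_\cA(\veck)$.
\end{proof}

We close with the first case in which a product occurs.

\begin{exa}
We work modulo $\pi^2$ and put $z=0$ in \eqref{eqn:Sigma}.
The coefficient of $Y_1Y_2$ gives $\zeta_\cS(1,2)\equiv3\zeta(3)$.
The coefficient of $Y_1Y_2Y_3$ at $x_1=x_3=0$ gives
\[
 \zeta_\cS(1,4,1)\equiv\zeta(3)^2-2\zeta(2,4)-8\zeta(1,5)\equiv3\zeta(3)^2,
\]
because $\zeta(2,4)\equiv\zeta(3)^2$ and $\zeta(1,5)\equiv-\frac12\zeta(3)^2$. Thus
\[
 \zeta_\cS(1,2)^2\equiv3\,\zeta_\cS(1,4,1).
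\]
The harmonic product expresses the left-hand side in depth $4$, while the right-hand side has depth $3$.
\end{exa}

\end{document}
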